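\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[The Clebsch-Gordan problem for quivers]{The Clebsch-Gordan problem for Dynkin quivers and for a family of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

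\begin{abstract}
We solve the Clebsch-Gordan problem for all Dynkin quivers, in every orientation and over every field, by a recursion on antichains. The multiplicities do not depend on the field. We then prove a Leibniz rule for tensor products of triples of flags. It solves the Clebsch-Gordan problem, and determines the whole representation ring, for an infinite family of wild quivers. We also solve the problem for all star-shaped Euclidean quivers in the subspace orientation.
\end{abstract}
\maketitle

\section{Introduction}

Two representations of a quiver $Q$ can be tensored vertex by vertex and arrow by arrow. The \emph{Clebsch-Gordan problem} asks how the result decomposes into indecomposables. Equivalently, it asks for the structure constants of the representation ring $R(Q)$.

Herschend solved this problem for the Dynkin types $A_n$, $D_n$ and $E_6$ \cite{H3,H2}, for type $\tilde A_n$ \cite{H1}, and for string algebras \cite{H4}. For other quivers there are partial results. Kinser constructed multiplicative rank functions \cite{K1} and used them to compute $R(Q)$ modulo nilpotents for rooted trees \cite{K2}. Kinser and Schiffler decomposed tensor products of projectives, and split $R(Q)$ into a product of ideals by M\"obius inversion \cite{KS}. We know of no earlier rule for $E_7$ or $E_8$, for a Euclidean quiver of type $\tilde E$, or for any wild quiver.

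In Sections \ref{sect:leaf} and \ref{sect:dynkin} we settle the Dynkin case. Let $Q$ have type $D_n$, $E_6$, $E_7$ or $E_8$. Remove a leaf $e$, with neighbor $j$, to get a quiver $Q'$ of type $A_{n-1}$, $D_5$, $E_6$ or $E_7$, respectively. The indecomposables of $Q'$ which are nonzero at $j$ form a partially ordered monoid $(P,*)$. The indecomposables of $Q$ of dimension one at $e$ are indexed by the antichains $\fa$ of $P$, and we call them $X_\fa$.

\begin{theorem}\label{thm:dynkin}
Let $\fc$ be the set of minimal elements of $\{S*S'\mid S\in\fa,\ S'\in\fb\}$ if $e$ is a source, and the set of maximal elements if $e$ is a sink. Then in $R(Q)$ we have
\begin{equation}\label{eq:rule}
X_\fa\, X_\fb=X_\fc+\sum_{S\in\fa,\,S'\in\fb}S\,S'-\sum_{S\in\fc}S .
\end{equation}
Together with Proposition \ref{prop:theta}, which treats the highest root of $E_8$, this reduces the Clebsch-Gordan problem for every Dynkin quiver to intersecting intervals. The multiplicities, indexed by positive roots, do not depend on the field.
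\end{theorem}

The second main result needs no classification of indecomposables. Let $Q_{p,q,r}$ be the star whose arms have $p-1$, $q-1$ and $r-1$ arrows, all pointing towards the center. For a connected subquiver $T$, let $\one_T$ be its identity representation. We write $c_T(X)$ for the integers obtained by M\"obius inversion from the rank functions of $X$ (see Section \ref{sect:background}).

\begin{theorem}\label{thm:wild}
For all representations $X,Y$ of $Q=Q_{2,q,r}$, we have in $R(Q)$
\[
XY=\sum_T c_T(Y)\,X|_T+\sum_T c_T(X)\,Y|_T-\sum_{T,T'}c_T(X)c_{T'}(Y)\,\one_{T\cap T'},
\]
where the sums are over connected subquivers. Moreover, $R(Q)\cong\prod_T(\Z\oplus N_T)$. Here $N_T$ is an ideal of square zero, with a $\Z$-basis indexed by the indecomposables with support $T$ other than $\one_T$.
\end{theorem}

The quiver $Q_{2,q,r}$ is wild as soon as $1/q+1/r<1/2$. The formula only requires decomposing restrictions of $X$ and of $Y$ separately. This much is unavoidable, since $X|_T=X\otimes\one_T$. The proof, in Sections \ref{sect:flags} and \ref{sect:stars}, rests on the fact that a local cohomology module attached to a triple of flags defines a \emph{derivation} of $R(Q_{p,q,r})$.

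Theorem \ref{thm:wild} covers $\tilde E_7$ and $\tilde E_8$ in the subspace orientation. For $\tilde D_4$ and $\tilde E_6$ in that orientation, the formula needs exactly one more term, which we compute in Theorem \ref{thm:tame}. Duality gives the opposite orientations. We do not treat the other orientations of Euclidean quivers.

\section{Background}\label{sect:background}

Quivers are finite, and representations are finite dimensional over an arbitrary field $K$. The ring $R(Q)$ is the free abelian group on the indecomposables, with sum and product induced by $\oplus$ and $\otimes$. We use the same letter for a representation and its class. Representations of a subquiver $T$ are extended by zero, so that $R(T)=\one_TR(Q)$. Here $\one_T$ has $K$ at each vertex of $T$ and the identity on each arrow of $T$. A representation is \emph{sincere} if it is nonzero at every vertex. Vector space duality identifies $R(Q)$ with $R(Q^{\rm op})$.

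By Gabriel's theorem \cite{Ga}, taking dimension vectors is a bijection from the indecomposables of a Dynkin quiver to the positive roots. In type $A$ the indecomposables are the $\one_T$ for intervals $T$, and $\one_T\one_{T'}=\one_{T\cap T'}$. A vector space with three subspaces is a direct sum of one-dimensional triples and copies of
\[
W=(K^2;\ \text{three distinct lines}).
\]

Now let $Q$ be a tree, and let $T$ range over its nonempty connected subquivers, ordered by inclusion. Write $\mu$ for the M\"obius function of this poset. The \emph{rank function} $r_T(X)$ is the multiplicity of $\one_T$ as a summand of $X|_T$. It is a ring homomorphism $R(Q)\to\Z$ by \cite{K1}. The elements
\[
\delta_T=\sum_{T'\subseteq T}\mu(T',T)\,\one_{T'}
\]
are orthogonal idempotents with sum $1$ (see \cite[\S4.1]{K2} or \cite[\S5]{KS}). The value $r_{T'}(\delta_T)$ is $1$ if $T=T'$ and $0$ otherwise. So if $\cE$ is the span of the $\one_T$, and $\cN=\cN(Q)$ is the ideal $\bigcap_T\ker r_T$, then
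\[
R(Q)=\cE\oplus\cN .
\]
The components of $X$ in this decomposition are
\[
\overline X=\sum_T r_T(X)\,\delta_T=\sum_T c_T(X)\,\one_T
\qquad\text{and}\qquad X^\circ=X-\overline X,
\]
where $c_T(X)=\sum_{T'\supseteq T}\mu(T,T')\,r_{T'}(X)$. Note that $\one_T\,\cN(Q)=\cN(T)$. Also $\delta_TX=0$ if $X$ is an indecomposable whose support does not contain $T$.

\section{Adding a leaf}\label{sect:leaf}

We use the classical reduction of a one-point extension to a subspace problem \cite[\S2.5]{R1}. We give the short proofs, since we need to follow the tensor product through the reduction.

\subsection{The monoid of a thin vertex}
Call a vertex $j$ of a quiver $Q'$ \emph{thin} if only finitely many indecomposables are nonzero at $j$, and all of these have dimension one there. Let $P=P(Q',j)$ be the set of these indecomposables, and identify $S_j$ with $K$ for each $S\in P$.

Write $S\le S'$ if some morphism $S\to S'$ is nonzero at $j$. This is a partial order, because a non-nilpotent endomorphism of an indecomposable is invertible. Let $S*S'$ be the unique indecomposable summand of $S\otimes S'$ which is nonzero at $j$. This product is commutative and associative. Tensoring morphisms shows that it preserves the order in each variable.

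\begin{example}\label{ex:typeA}
In type $A$ every vertex $j$ is thin. The elements of $P$ are the intervals containing $j$, and $*$ is intersection. Of two intervals which extend from $j$ in the same direction, the shorter is a subrepresentation or a quotient of the longer, according to the direction of the next arrow. The two sides of $j$ impose independent conditions on a morphism, so $P$ is a product of two chains.
\end{example}

\subsection{Subspace systems}
Let $j$ be thin in $Q'$. Let $Q$ be obtained by adding a vertex $e$ and one arrow $\alpha$ between $e$ and $j$. To decompose $X\otimes Y$, it is enough to know $R(Q')$ and the sum $Z$ of those indecomposable summands of $X\otimes Y$ which are nonzero at $e$. Indeed, the other summands are representations of $Q'$, so
\begin{equation}\label{eq:restrict}
XY=Z+X|_{Q'}\,Y|_{Q'}-Z|_{Q'} .
\end{equation}

In this subsection assume that $\alpha\colon e\to j$. A \emph{system} is a vector space $U$ with a subspace $U_S$ for each $S\in P$, such that $U_S\subseteq U_{S'}$ when $S\le S'$. A representation $X$ of $Q$ gives a system
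\[
U(X)=X_e^*,\qquad U_S(X)=\{g_j\circ X_\alpha\mid g\in\Hom(X|_{Q'},S)\},
\]
and this construction commutes with direct sums.

Decompose $X|_{Q'}$ into indecomposables, and let $M_i\in P$ be the summands which are nonzero at $j$. Then $X_\alpha$ has one \emph{coordinate} $u_i\in X_e^*$ for each $M_i$, and
\[
U_S(X)=\spn\{u_i\mid M_i\le S\}.
\]
If $Y$ has coordinates $u'_k$ belonging to summands $M'_k$, it follows that
\begin{equation}\label{eq:tensorsystem}
U_S(X\otimes Y)=\spn\{u_i\otimes u'_k\mid M_i*M'_k\le S\}.
\end{equation}

\begin{lemma}\label{lem:system}
If $U(X)$ and $U(Y)$ are isomorphic systems, then each indecomposable which is nonzero at $e$ has the same multiplicity in $X$ and in $Y$.
\end{lemma}

\begin{proof}
Let $\varphi\colon X_e\to Y_e$ be dual to an isomorphism of systems. Each $u'_k\circ\varphi$ lies in $U_{M'_k}(X)$, so it is induced by a morphism $X|_{Q'}\to M'_k$. Together these morphisms extend $\varphi$ to a morphism $f\colon X\to Y$. In the same way $\varphi^{-1}$ extends to $g\colon Y\to X$. For large $n$, Fitting's lemma gives
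\[
X=\im(gf)^n\oplus\ker(gf)^n,\qquad Y=\im(fg)^n\oplus\ker(fg)^n .
\]
The two images are isomorphic via $f$, and the two kernels vanish at $e$.
\end{proof}

\subsection{Antichains}
Now allow either direction for $\alpha$. Let $\sqsubseteq$ denote the order $\le$ on $P$ if $e$ is a sink, and the opposite order if $e$ is a source. For $\fa\subseteq P$, put
\[
\gen\fa=\{S\in P\mid S\sqsubseteq S'\text{ for some }S'\in\fa\}.
\]
For an antichain $\fa$, possibly empty, let $X_\fa$ have $K$ at $e$ and $\bigoplus_{S\in\fa}S$ on $Q'$, with all entries of the matrix over $\alpha$ equal to $1$.

\begin{prop}\label{prop:antichain}
\begin{enumerate}[(a)]
\item The $X_\fa$ are pairwise non-isomorphic, and they are exactly the indecomposables of dimension one at $e$.
\item There is a morphism $X_\fa\to X_\fb$ which is nonzero at $e$ if and only if $\gen\fa\subseteq\gen\fb$ (when $e$ is a sink) or $\gen\fa\supseteq\gen\fb$ (when $e$ is a source).
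\item Formula \eqref{eq:rule} holds, where $\fc$ is the set of $\sqsubseteq$-maximal elements among the $S*S'$ with $S\in\fa$ and $S'\in\fb$.
\end{enumerate}
\end{prop}

\begin{proof}
Duality reverses $\le$ and preserves $*$, so we may assume that $e$ is a source.

Since $\fa$ is an antichain, an endomorphism of $X_\fa$ acts diagonally at $j$. Commuting with $\alpha$, it acts by a single scalar at $e$ and $j$. So in any decomposition of $X_\fa$ into two summands, one of them vanishes at both $e$ and $j$. That summand is zero by the Krull-Schmidt theorem for $Q'$. Hence $X_\fa$ is indecomposable. We have $U_S(X_\fa)\ne0$ exactly when $S\in\gen\fa$, so each one-dimensional system arises from exactly one antichain. Now Lemma \ref{lem:system} gives (a).

A morphism which is the identity at $e$ exists if and only if for each $S'\in\fb$ there is an $S\in\fa$ with $S\le S'$. This is (b). Finally, \eqref{eq:tensorsystem} gives $U(X_\fa\otimes X_\fb)\cong U(X_\fc)$, so (c) follows from Lemma \ref{lem:system} and \eqref{eq:restrict}.
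\end{proof}

Thus if $e$ is again thin, the ordered monoid $P(Q,e)$ is computed from $P(Q',j)$ and the direction of $\alpha$. We then identify $X_\fa$ with $\fa$. Note that $\{S\}*\{S'\}=\{S*S'\}$.

\begin{example}
Let $Q'$ be $1\to j\leftarrow2$, and let $\fa=\{\one_{1j},\one_{2j}\}$. The four pairwise products are $\one_{1j}$, $\one_{2j}$, and two copies of the smaller element $\one_j$. Therefore
\[
X_\fa^2=\begin{cases}X_\fa+2\cdot\one_j&\text{if $e$ is a sink,}\\
\one_{ej}+\one_{1j}+\one_{2j}+\one_j&\text{if $e$ is a source.}\end{cases}
\]
\end{example}

\section{Main result on Dynkin quivers}\label{sect:dynkin}

\subsection{The recursion}
We obtain $D_n$ from $A_{n-1}$ by adding a leaf at the second vertex. Starting from $D_5$, we obtain $E_6$, $E_7$ and $E_8$ by repeatedly attaching a new leaf to the leaf added last. All orientations are allowed.

In $D_n$, $E_6$ and $E_7$ the highest root has coefficient one at the new leaf, so this leaf is thin. Hence Example \ref{ex:typeA} and Proposition \ref{prop:antichain} compute in turn the ordered monoids, which we denote by $P(D_5)$, $P(E_6)$ and $P(E_7)$. As posets, these are the minuscule posets with $10$, $16$ and $27$ elements \cite{Pr}. A connection between minuscule posets and rank functions, for rooted orientations, appears in \cite{K3}.

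In $E_8$, exactly one positive root has coefficient greater than one at the new leaf $e$. It is the highest root, and the coefficient is two. Let $\Theta$ be the corresponding indecomposable. Only the products involving $\Theta$ remain to be found.

\subsection{The highest root of $E_8$}
Let $Q$ have type $E_8$ and $P=P(E_7)$. By duality we assume that $e$ is a source, so that $\gen\fa$ is an upper set of $P$.

\begin{lemma}\label{lem:triple}
Let $\sqsubseteq$ be the order on $P(E_6)$ used in constructing $P(E_7)$. There are elements $a\sqsubset a'$ and $b\sqsubset b'$ of $P(E_6)$ such that $a*a=a$, $b'*b'=b'$, and each of $a,a'$ is incomparable with each of $b,b'$.
\end{lemma}

\begin{proof}
With either of its two orders, the monoid of $A_4$ at its second vertex is the grid $\{1,2\}\times\{1,2,3\}$, and all of its elements are idempotent. Consider the antichains
\[
x=\{(1,3)\},\quad y_1=\{(2,1)\},\quad y_2=\{(2,1),(1,2)\},\quad y_3=\{(2,2)\}.
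\]
In $P(D_5)$ the $y_i$ form a chain with idempotent ends, and $x$ is an idempotent incomparable with them. Exchanging $y_1$ and $y_3$ if necessary, the chain is increasing for the order used at the next step. Then $\{x\},\{x,y_1\}$ and $\{y_2\},\{y_3\}$ are two mutually incomparable chains in $P(E_6)$. The bottom of one and the top of the other are idempotent. This last property is unchanged by reversing the order.
\end{proof}

It follows that
\[
S_1=\{a'\},\qquad S_2=\{a,b\},\qquad S_3=\{b'\}
\]
form an antichain in $P$. Take the representation with $K^2$ at $e$ and $S_1\oplus S_2\oplus S_3$ on $Q'$, whose coordinates $l_1,l_2,l_3$ span $L=(K^2)^*$ and satisfy $l_1+l_2+l_3=0$. An endomorphism acts diagonally at $j$, so it preserves the three lines $Kl_i$ and is scalar at $e$ and $j$. As in Proposition \ref{prop:antichain}, the representation is indecomposable, so it is $\Theta$ (compare \cite{R2}). Any three-element antichain would give $\Theta$ in the same way. Hence $\{S_1,S_2,S_3\}$ is the only antichain of $P$ with more than two elements.

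\begin{prop}\label{prop:theta}
The summands which are nonzero at $e$ in products with $\Theta$ are as follows.
\begin{enumerate}[(a)]
\item For $\Theta\otimes X_\fb$, put $F_i=\gen{\{S_i*S\mid S\in\fb\}}$. If no $F_i$ is contained in the union of the other two, there is one such summand, namely $\Theta$. If, say, $F_3\subseteq F_1\cup F_2$, there are two, $X_\fc$ and $X_{\fc'}$, where
\[
\gen\fc=F_1\cup(F_2\cap F_3),\qquad\gen{\fc'}=F_2\cup(F_1\cap F_3).
\]
\item For $\Theta\otimes\Theta$, put $U_S=\spn\{l_i\otimes l_k\mid S_i*S_k\le S\}$ and $U_i=U_{S_i}$. The multiplicity of $\Theta$ is
\[
m=\sum_i\dim U_i-\sum_{i<k}\dim(U_i\cap U_k)+\dim\bigcap_iU_i-\dim\sum_iU_i .
\]
The multiplicity of $X_\fc$ is
\[
\sum_{\fa}(-1)^{\#(\gen\fa\setminus\gen\fc)}
\Big(\dim\bigcap_{S\in\fa}U_S-m\dim\bigcap_{S\in\fa}U_S(\Theta)\Big),
\]
summed over the antichains $\fa$ such that $\gen\fa\supseteq\gen\fc$ and $\gen\fa\setminus\gen\fc$ is an antichain. An empty intersection means the whole space.
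\end{enumerate}
\end{prop}

\begin{proof}
In (a), the system is given by $U_S=\spn\{l_i\mid S\in F_i\}\subseteq L$. In the first case it contains three distinct lines. It is then indecomposable and must come from $\Theta$. In the second case each $U_S$ is $0$, $Kl_1$, $Kl_2$ or $L$. The system splits along $Kl_1\oplus Kl_2$ into the two stated pieces, and Lemma \ref{lem:system} applies.

In (b), the expression for $m$ is additive in the system. It is $0$ on one-dimensional systems and $1$ on $U(\Theta)$. The difference in parentheses therefore counts the summands $X_\fc$ with $\gen\fc\supseteq\gen\fa$. The formula follows by M\"obius inversion in the lattice of upper sets of $P$ \cite[Example~3.9.6]{St}.
\end{proof}

\subsection{Independence of the field}
Part (b) above is the only step of the recursion which involves linear algebra over $K$.

\begin{lemma}\label{lem:field}
The multiplicities in Proposition \ref{prop:theta}(b) do not depend on $K$.
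\end{lemma}

\begin{proof}
The nine vectors $l_i\otimes l_k$ are the coordinate functions on the space of $3\times3$ matrices with zero row and column sums. This is the cycle space of the complete bipartite graph $K_{3,3}$, so the rank of each subset of the nine vectors is independent of $K$. The same then holds for the dimension of the intersection of two spans of such subsets. Intersections in $U(\Theta)$ clearly do not depend on $K$. Since $P$ has only one antichain with more than two elements, it remains to consider
\[
t=\dim(U_1\cap U_2\cap U_3).
\]

Say that the pair $ik$ is \emph{present} at $S$ if $S_i*S_k\le S$, and put $V_i=l_i\otimes L+L\otimes l_i$. Write the product in $P(E_6)$ by juxtaposition, and let $\sqsubseteq$ be as in Lemma \ref{lem:triple}. The $\sqsubseteq$-ideal of $P(E_6)$ corresponding to $S_i*S_k$ has the following generators.
\[
\begin{array}{c|c|c|c|c|c}
11&22&33&12&23&13\\ \hline
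a'a'&aa,\ ab,\ bb&b'b'&aa',\ a'b&ab',\ bb'&a'b'
\end{array}
\]

\emph{Case 1: $P$ is ordered by reverse inclusion of ideals.}
A pair is present at $S=\{z\}$ exactly when one of its generators is $\sqsupseteq z$. We use the monotonicity of the product. If $22$ is present, then so are $11,12$, or $23,33$, or $12,13,23$. In each case $U_S=L\otimes L$. If $12$ is present, then so is $11$ or $13$, and hence $U_S\supseteq V_1$. Likewise, if $23$ is present then $U_S\supseteq V_3$. So $U_S$ is spanned by a subset of the basis $\{l_i\otimes l_k\mid i,k\in\{1,3\}\}$, and this subset does not depend on $K$. This applies to $U_1$ and $U_3$, hence to $U_1\cap U_3$. Thus $t$ is independent of $K$ by the first paragraph.

\emph{Case 2: $P$ is ordered by inclusion of ideals.}
A pair is present at $S$ exactly when all its generators lie in the ideal of $S$. Since $b'b'=b'$, the pair $33$ is present at $S_3$ and absent at $S_1$ and $S_2$. Since $aa=a$, the pairs $11$, $12$ and $22$ are absent at $S_3$. Hence $U_3$ is $K(l_3\otimes l_3)$ or $V_3$. In the first case, $t$ is determined by ranks of subsets of the nine vectors.

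Suppose that $U_3=V_3$, and let $S$ be $S_1$ or $S_2$. Put
\[
v=l_1\otimes l_1-l_2\otimes l_2,\qquad w=l_1\otimes l_2-l_2\otimes l_1 .
\]
The quotient $(L\otimes L)/Kw$ is the symmetric square of $L$, with basis $p_{ik}=l_il_k$ for $i<k$. In this quotient,
\[
l_1^2=-p_{12}-p_{13},\qquad l_2^2=-p_{12}-p_{23},\qquad v=p_{23}-p_{13},
\]
and $V_3$ is the preimage of $\spn\{p_{13},p_{23}\}$.

If no pair $ik$ with $i\ne k$ is present at $S$, then $U_S\cap V_3$ is $Kv$ when $11$ and $22$ are both present, and $0$ otherwise. If some such pair is present, then $w\in U_S$. In that case $U_S=L\otimes L$ when $11$ and $22$ are both present. Whether or not they are, the formulas above show that $U_S\cap V_3$ is the preimage of the span of a subset of $\{p_{13},p_{23}\}$. This subset depends only on which pairs are present. The intersection of any two subspaces on this list has dimension independent of $K$, so the same holds for $t$.
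\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynkin}]
Formula \eqref{eq:rule} is Proposition \ref{prop:antichain}(c). Every indecomposable of $Q$ is a representation of $Q'$, some $X_\fa$, or $\Theta$, and we know its restriction to $Q'$. If one factor of a product vanishes at $e$, then \eqref{eq:restrict} applies with $Z=0$. Otherwise $Z$ is given by Proposition \ref{prop:antichain} or Proposition \ref{prop:theta}. So induction reduces all products to type $A$. By Example \ref{ex:typeA} and Lemma \ref{lem:field}, no step depends on $K$, and neither do the dimension vectors of the representations involved.
\end{proof}

\section{Triples of flags}\label{sect:flags}

Let $Q=Q_{p,q,r}$ with $p,q,r\ge2$. For a representation $X$ with central space $V$, the images in $V$ of the spaces on the first arm form a flag $A_1\subseteq\dots\subseteq A_{p-1}$. Put $A_a=0$ for $a\le0$ and $A_a=V$ for $a\ge p$. Define $B_b$ and $C_c$ from the other two arms in the same way. The flags of a tensor product are the termwise tensor products of the flags.

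Decomposing each arm into intervals shows that $X$ is the direct sum of this triple of flags and some representations $\one_T$ which vanish at the center.

\subsection{Two graded modules}
A \emph{relation} among subspaces is a tuple of vectors, one from each subspace, whose sum is zero. Call it \emph{short} if at most two of the vectors are nonzero. For $\ell=(a,b,c)\in\Z^3$ define
\[
\Gamma(X)_\ell=A_a\cap B_b\cap C_c,\qquad
H(X)_\ell=\frac{\text{relations among }A_a,B_b,C_c}{\text{span of the short relations}} .
\]
The inclusions make $\Gamma(X)$ and $H(X)$ into finitely generated $\Z^3$-graded modules over $\cO=K[x,y,z]$. If one of the three subspaces is $0$ or $V$, then every relation is a sum of short ones. So $H(X)$ is concentrated in the box
\[
\Lambda=[1,p-1]\times[1,q-1]\times[1,r-1],
\]
and we can regard it as a representation of the poset $\Lambda$.

Let $T$ be the connected subquiver containing the center whose arms end at $A_a$, $B_b$ and $C_c$. Since $\one_T$ is an injective representation of $T$, we have
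\begin{equation}\label{eq:rank}
r_T(X)=\dim\Gamma(X)_{(a,b,c)} .
\end{equation}

Let $R(\Lambda)$ be the representation ring of the poset $\Lambda$ under the pointwise tensor product. Define additive maps $\gamma,\eta\colon R(Q)\to R(\Lambda)$ by
\[
\gamma(X)=\Gamma(X)|_\Lambda,\qquad\eta(X)=H(X).
\]
The map $\gamma$ is multiplicative, because $(A\otimes A')\cap(B\otimes B')=(A\cap B)\otimes(A'\cap B')$.

The functor $\Gamma$ is Klyachko's correspondence between filtrations and reflexive modules \cite{Kl,Pe}. The next lemma is the graded form of a theorem of Horrocks \cite{Ho}, and we recall the argument.

\begin{lemma}\label{lem:horrocks}
The kernel of $\eta$ is $\cE$. In particular, $\eta$ is injective on $\cN$.
\end{lemma}

\begin{proof}
Clearly $\eta(\one_T)=0$. For the converse, let $M=\Gamma(X)$ and $\fm=(x,y,z)$. In degree $(a,b,c)$, omitting subscripts, the \v Cech complex of $M$ is
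\[
A\cap B\cap C\to(B\cap C)\oplus(A\cap C)\oplus(A\cap B)\to A\oplus B\oplus C\to V .
\]
Thus $H^0_\fm(M)=H^1_\fm(M)=0$ and $H^2_\fm(M)\cong H(X)$. Two flags have a common adapted basis, so $M$ becomes free when any one variable is inverted. Hence $M\to M^{**}$ has kernel and cokernel of finite length. Both are zero, by the vanishing of $H^0_\fm(M)$ and $H^1_\fm(M)$.

The $\cO$-dual $M^*$ is a second syzygy, so it has a graded free resolution $0\to F_1\to F_0\to M^*\to0$. Dualizing gives an exact sequence
\[
0\to M\to F_0^*\to F_1^*\to\Ext^1_\cO(M^*,\cO)\to0 .
\]
The last module has finite length. Free modules have no local cohomology in degrees at most two, so this module is isomorphic to $H^2_\fm(M)$. Therefore $\Gamma(X)$ is a second syzygy of $H(X)$.

Now suppose that $\eta(X)=\eta(X')$, so that $H(X)\cong H(X')$. By Schanuel's lemma and the Krull-Schmidt theorem, $\Gamma(X)$ and $\Gamma(X')$ have the same non-free indecomposable graded summands. The functor $\Gamma$ is fully faithful on triples of flags. It sends an indecomposable triple to a free module exactly when $\dim V=1$. Hence $X-X'\in\cE$.
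\end{proof}

\subsection{The Leibniz rule}
The following statement is the key to Theorem \ref{thm:wild}. It may be compared with the K\"unneth formula of Goto and Watanabe for Segre products \cite{GW}.

\begin{theorem}\label{thm:leibniz}
For all $X,Y\in R(Q_{p,q,r})$,
\[
\eta(XY)=\eta(X)\,\gamma(Y)+\gamma(X)\,\eta(Y).
\]
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be representations. A relation $(u,v,w)$ for $X$ in degree $\ell$ and a vector $s\in\Gamma(Y)_\ell$ give a relation $(u\otimes s,v\otimes s,w\otimes s)$ for $X\otimes Y$. It is short if $(u,v,w)$ is short. Together with the symmetric construction, this defines
\[
\big(H(X)_\ell\otimes\Gamma(Y)_\ell\big)\oplus\big(\Gamma(X)_\ell\otimes H(Y)_\ell\big)\longrightarrow H(X\otimes Y)_\ell .
\]
These maps commute with the inclusions as $\ell$ grows, so they form a morphism of representations of $\Lambda$. We show that each of them is bijective.

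For fixed $\ell$, the map depends only on two triples of subspaces, and it is natural in each. So we may assume that each triple is one-dimensional or equal to $W$. If both are one-dimensional, both sides vanish. Suppose that one is $W$ and the other is one-dimensional. If the latter is $(K;K,K,K)$, the map is the identity. Otherwise one of its subspaces is zero, and both sides vanish. Finally, suppose that both are $W$, with lines spanned by $w_1,w_2,w_3$. The left side vanishes because the lines meet in zero. The right side vanishes because the three vectors $w_i\otimes w_i$ are linearly independent.
\end{proof}

\section{Main results on star quivers}\label{sect:stars}

\subsection{The wild family}
The ideal $\cN(Q_{p,q,r})$ consists of nilpotent elements by \cite{K2}. The Leibniz rule gives a uniform bound.

\begin{prop}\label{prop:nilpotent}
If $1\le p\le q,r$, then $\cN(Q_{p,q,r})^p=0$.
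\end{prop}

\begin{proof}
For $p=1$ the quiver has type $A$, and $\cN=0$. Let $p\ge2$ and $Q^-=Q_{p-1,q-1,r-1}$. Intersecting the three flags of $X$ with $\Gamma(X)_{(p-1,q-1,r-1)}$ gives a representation $X^-$ of $Q^-$. The map $X\mapsto X^-$ is additive and multiplicative, and $\gamma$ factors through it. Each rank function of $X^-$ equals $\dim\Gamma(X)_\ell$ for a fixed $\ell\in\Lambda$. So by \eqref{eq:rank} the map sends $\cN$ into $\cN(Q^-)$. By induction, $\gamma$ vanishes on $\cN^{p-1}$.

For $x_1,\dots,x_p\in\cN$, Theorem \ref{thm:leibniz} now gives
\[
\eta(x_1\cdots x_p)=\sum_i\eta(x_i)\,\gamma\Big(\prod_{k\ne i}x_k\Big)=0 .
\]
The product lies in $\cN$, so it is zero by Lemma \ref{lem:horrocks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
For any tree we have
\begin{equation}\label{eq:expand}
XY=X\overline Y+\overline XY-\overline X\,\overline Y+X^\circ Y^\circ .
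\end{equation}
The first three terms are the three sums in the theorem. The last term is zero by Proposition \ref{prop:nilpotent}.

If $X$ is indecomposable with support $T$, then $\delta_TX-X$ is a combination of indecomposables with smaller support. So the elements $\delta_TX$ form a basis of $R(Q)$, and those with a given $T$ form a basis of $\delta_TR(Q)$. For $X=\one_T$ we get the identity $\delta_T$ of this factor. For the other $X$ we have $r_T(X)=0$, so $\delta_TX\in\cN$. Since $\cN^2=0$, the description of $R(Q)$ follows.
\end{proof}

\subsection{The remaining Euclidean stars}
We now compute the last term of \eqref{eq:expand} for $\tilde E_6$ and $\tilde D_4$, with all arrows pointing towards the center.

For $\tilde E_6=Q_{3,3,3}$, the box is $\Lambda=\{1,2\}^3$. Its top four elements $122$, $212$, $221$ and $222$ form a copy $D$ of the quiver $Q_{2,2,2}$. Let $w(X)$ be the multiplicity of $W$ in $\Gamma(X)|_D$. Let $h(X)=r_D(H(X)|_D)$, which is the dimension of the intersection of the three images in $H(X)_{222}$.

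For $\tilde D_4$, a sincere indecomposable is a space with four subspaces, $Y=(V;B_1,\dots,B_4)$. These were classified in \cite{GP}. Put $Y^\perp=(V^*;B_1^\perp,\dots,B_4^\perp)$ and $r_{ik}(Y)=\dim(B_i\cap B_k)$.

\begin{theorem}\label{thm:tame}
Let $Q$ be $\tilde E_6$ or $\tilde D_4$ in the subspace orientation, and let $X,Y$ be indecomposable. Then
\[
XY=X\overline Y+\overline XY-\overline X\,\overline Y+m(X,Y)\,\delta_QZ,
\]
where $Z$ and $m$ are as follows.
\begin{enumerate}[(a)]
\item For $\tilde E_6$, let $L_1,L_2,L_3$ be distinct lines in $K^2$. Then $Z$ is $K^2\otimes K^2$ with the three flags $L_i\otimes L_i\subset L_i\otimes K^2$, and
\[
m(X,Y)=h(X)w(Y)+w(X)h(Y).
\]
\item For $\tilde D_4$, the representation $Z$ is $K^4/K(1,1,1,1)$ with the images of the four coordinate lines. If $X$ and $Y$ are sincere and different from $\one_Q$, then
\[
m(X,Y)=\dim\Ext^1(X,Y^\perp)-\sum_{i<k}r_{ik}(X)\,r_{ik}(Y).
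\]
Otherwise $m(X,Y)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every proper connected subquiver $T$ has type $A$ or is some $Q_{2,q,r}$. So $\cN(T)^2=0$, and $\delta_TX^\circ Y^\circ=0$. Consequently
\begin{equation}\label{eq:top}
X^\circ Y^\circ=\delta_Q\,\big(X-r_Q(X)\big)\big(Y-r_Q(Y)\big).
\end{equation}

(a) The representation $\Gamma(Y)|_\Lambda$ consists of three subspaces of $\Gamma(Y)_{222}$ and their intersections. So it is a sum of $w(Y)$ copies of $W$, supported on $D$, and of pieces coming from the eight one-dimensional triples. These eight pieces have linearly independent dimension vectors on $\Lambda$, and $\gamma(\cE)$ lies in their span. By \eqref{eq:rank}, the element $\gamma(Y^\circ)$ has dimension vector zero. It follows that
\[
\gamma(Y^\circ)=w(Y)\,\omega,\qquad\omega=W-P_1-P_2-P_3+P_0 .
\]
Here $P_0$ is the simple representation at $222$, and $P_1,P_2,P_3$ are the identity representations of the three arrows of $D$.

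In $R(D)$ we have $\omega=W^\circ$. It is killed by $\cN(D)$, and by $\one_T$ for each proper connected subquiver $T$ of $D$. So $M\omega=r_D(M|_D)\,\omega$ for every $M\in R(\Lambda)$. Since $\eta(X^\circ)=\eta(X)$, the Leibniz rule gives
\[
\eta(X^\circ Y^\circ)=m(X,Y)\,\omega .
\]

Let $X_1$ and $Y_1$ be $K^2$ with the flags $L_i\subseteq L_i$ and $L_i\subset K^2$, respectively. Then $h(X_1)=1$, $w(X_1)=0$ and $w(Y_1)=1$, so $m(X_1,Y_1)=1$. By Lemma \ref{lem:horrocks}, $X^\circ Y^\circ=m(X,Y)\,X_1^\circ Y_1^\circ$. By \eqref{eq:top}, $X_1^\circ Y_1^\circ=\delta_QX_1Y_1=\delta_QZ$.

(b) By \eqref{eq:top}, we may assume that $X$ and $Y$ are sincere and different from $\one_Q$, and we must find the sincere summands of $X\otimes Y$.

Any three of the subspaces of $X$ meet in zero. Indeed, suppose that $v\ne0$ lies in three of them. Choose a linear form which is nonzero on $v$, and which vanishes on the fourth subspace if that subspace does not contain $v$. This form splits off $Kv$ as a summand, contrary to our assumption. The same holds for $Y$.

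Write $X\otimes Y=(V;C_1,\dots,C_4)$ and $C_{ik}=C_i\cap C_k$. Let $G$ be the space of relations among $C_1,\dots,C_4$, and let $G_0$ be the span of the short ones. We apply the isomorphism in the proof of Theorem \ref{thm:leibniz} to two kinds of triples. For any three of the $C_i$, it shows that every relation with a zero entry lies in $G_0$. For the three subspaces $C_{ik}$ with $i$ fixed, which meet pairwise in zero, it shows that their sum $C_i^0$ is direct. In particular,
\[
\dim G_0=\sum_{i<k}\dim C_{ik}=\sum_{i<k}r_{ik}(X)\,r_{ik}(Y).
\]

Choose a complement $G_1$ to $G_0$ in $G$. If the $i$-th entry of a relation lies in $C_i^0$, it can be made zero by subtracting short relations, so the relation lies in $G_0$. Thus the $i$-th projection $\pi_i$ embeds $G_1$ in $C_i/C_i^0$, and we can write $C_i=C_i^0\oplus\pi_i(G_1)\oplus C_i'$. Dividing $\bigoplus_iC_i$ by $G=G_0\oplus G_1$ gives
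\[
\sum_iC_i=\bigoplus_{i<k}C_{ik}\ \oplus\ \big(G_1^{\oplus4}/G_1\big)\ \oplus\ \bigoplus_iC_i' ,
\]
where $G_1$ is embedded diagonally. This decomposition is compatible with all four subspaces. The middle term is a sum of $\dim G_1$ copies of $Z$. The other terms, and a complement to $\sum_iC_i$ in $V$, have no sincere summand.

It remains to compute $\dim G$. The annihilator of $\sum_iC_i$ in $V^*$ is naturally $\Hom(X,Y^\perp)$. The Euler form gives
\[
\dim\Hom(X,Y^\perp)-\dim\Ext^1(X,Y^\perp)=\dim V-\sum_i\dim C_i .
\]
Hence $\dim G=\dim\Ext^1(X,Y^\perp)$, and $\dim G_1=m(X,Y)$.
\end{proof}

This shows that the hypothesis of Theorem \ref{thm:wild} is sharp.

\begin{corollary}
Let $Q$ be a star with any number of arms, in the subspace orientation. The product formula of Theorem \ref{thm:wild} holds for all $X,Y$ if and only if $Q$ has type $A$ or is some $Q_{2,q,r}$.
\end{corollary}

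\begin{proof}
The formula is equivalent to $\cN(Q)^2=0$. Any other star contains a subquiver $T$ of type $\tilde E_6$ or $\tilde D_4$, and $\cN(T)\subseteq\cN(Q)$. In both cases $Z$ is sincere on $T$ and has only scalar endomorphisms, so $\delta_TZ\ne0$. For $\tilde E_6$ we saw that $m(X_1,Y_1)=1$. For $\tilde D_4$, take $X=Y=Z^\perp$, which consists of four planes in $K^3$. The Euler form gives $\dim\Ext^1(X,Y^\perp)\ge16-9$, so $m(X,Y)\ge7-6=1$.
\end{proof}

\section{Future Directions}

\begin{enumerate}[1)]
\item The Clebsch-Gordan problem for Euclidean trees in an arbitrary orientation is not settled here. Removing an extending vertex leaves a Dynkin quiver, for which Theorem \ref{thm:dynkin} applies. Exactly one of its indecomposables has dimension two at the vertex of attachment. Can Proposition \ref{prop:antichain} be extended to allow this one exception?

\item Is the exponent in Proposition \ref{prop:nilpotent} optimal for every $p$? The results above show that it is for $p\le3$.

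\item Is there a version of Theorem \ref{thm:leibniz} for four or more flags, or for all rooted trees? Several local cohomology modules then appear. Theorem \ref{thm:tame}(b) suggests that extension groups between the two factors will enter.
\end{enumerate}

\end{document}
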